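\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}

\title{Short proofs of the Chatterjee--Dey theorems\\ on concentration and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee and Dey proved a non-Gaussian concentration inequality for exchangeable pairs and found the upper tail of the number of triangles in $G(n,p)$ for $p\ge0.31$, with relative error $O(n^{-1/2})$ in the exponent. We give short, elementary proofs of both theorems. (1)~The concentration inequality follows from a recursion for truncated moments, with no smoothness assumption and with the best constant. (2)~The triangle theorem, including its error term and its local form, follows by revealing the edges of the conditioned graph one at a time. (3)~The same argument handles general subgraph counts.
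\end{abstract}

\section{Introduction}

In 2005 Chatterjee \cite{C05,C07} turned Stein's method of exchangeable pairs into a tool for proving concentration inequalities. Chatterjee and Dey \cite{CD} continued this work with two principal results. Their Theorem~2 extends the method to non-Gaussian tails. Their Theorem~7 gives exact large deviation asymptotics for triangle counts in the Erd\H{o}s--R\'enyi graph. We prove both at full strength, each in about a page. The two proofs are independent of each other and rely on no result from the literature. The only theorem that we quote is Finner's inequality, and it is used only in the extension to general subgraphs.

Section~\ref{sec:results} contains the statements, a comparison with earlier proofs and the sources of the ideas that we borrow. Section~\ref{sec:proofs} contains the proofs.

\section{Results and examples}\label{sec:results}

We begin with the abstract inequality. Let $(X,X')$ be an exchangeable pair, and let $F(X,X')$ be square integrable with $F(X,X')=-F(X',X)$ almost surely. Put
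\[
f(X):=\E(F(X,X')\mid X),\qquad
\Delta(X):=\tfrac12\,\E\bigl(|(f(X)-f(X'))F(X,X')|\bigm| X\bigr).
\]

\begin{theorem}\label{thm:conc}
Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing, and suppose that $\psi(x)/x^2$ is positive and nonincreasing on $(0,\infty)$. If all moments of $f(X)$ are finite and $\Delta(X)\le\psi(|f(X)|)$ almost surely, then for every $t>0$,
\[
\pr(|f(X)|\ge t)\le\sqrt e\,\exp\Bigl(-\frac{t^2}{2\psi(t)}\Bigr).
\]
\end{theorem}

In \cite[Theorem~2]{CD} it is assumed that $\alpha:=\sup_{x>0}x\psi'(x)/\psi(x)<2$, which makes $\psi(x)/x^2$ decreasing. The prefactor there depends on $\alpha$ and on a bound for $\psi''$, and without that bound the exponent is halved. Thus Theorem~\ref{thm:conc} contains both parts of that theorem. It also contains \cite[Corollary~3]{CD}, the case $\psi(x)=Bx^\alpha+C$, which is applied there to the critical Curie--Weiss model. The constant $\sqrt e$ cannot be lowered. Indeed, equality holds at $t=1$ when $X$ is a random sign, $X'=-X$, $F=(X-X')/2$ and $\psi\equiv1$.

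Our proof starts from the moment inequality behind Chatterjee's Burkholder--Davis--Gundy bound \cite[Theorem~1.5]{C07}. Chatterjee and Dey use the test functions $x^{2k-1}/\psi(x)^k$ and need a convexity computation involving $\psi''$. We keep the plain powers and observe that the moment inequality survives truncation at the level $t$. After truncation, $\psi$ acts as the constant $\psi(t)$.

\subsection{Example: Triangles in Erd\H{o}s--R\'enyi graphs}

Let $T_n$ be the number of triangles in $G(n,p)$, where $p\in(0,1)$ is fixed. For $x\in[0,1]$ write
\[
I(x)=I(x,p):=x\log\frac xp+(1-x)\log\frac{1-x}{1-p},
\]
with $0\log0=0$. For an integer $d\ge2$, let $\cR_d$ be the set of pairs $(p,r)$ with $0<p<r<1$ such that, for some $\lambda>0$,
\begin{equation}\label{eq:line}
I(x)\ge I(r)+\lambda(x^d-r^d)\qquad\text{for all }x\in[0,1].
\end{equation}

\begin{theorem}\label{thm:tri}
Let $(p,r)\in\cR_3$ and $C>0$. As $n\to\infty$, each of the probabilities
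\[
\pr\Bigl(T_n\ge\binom n3r^3\Bigr)\qquad\text{and}\qquad
\pr\Bigl(\Bigl|T_n-\binom n3r^3\Bigr|\le Cn^{5/2}\Bigr)
\]
equals
\begin{equation}\label{eq:rate}
\exp\Bigl(-\frac{n^2I(r,p)}2\bigl(1+O(n^{-1/2})\bigr)\Bigr).
\end{equation}
The same is true for every $p$ when $r=1$ and $C=0$.
\end{theorem}

\begin{lem}\label{lem:region}
Let $p_0(d):=(d-1)/(d-1+e^{d/(d-1)})$. If $p\ge p_0(d)$, then $(p,r)\in\cR_d$ for all $r\in(p,1)$. If $p<p_0(d)$, there are $p<p'<p''<1$ such that $(p,r)\in\cR_d$ for all $r\in(p,p']\cup[p'',1)$.
\end{lem}

Since $p_0(3)=2/(2+e^{3/2})\approx0.31$, these two statements give all of \cite[Theorem~7]{CD}. The window constant there may depend on $p$ and $r$, and at $r=1$ it has to be $0$. Otherwise the graphs missing about $Cn^{3/2}$ edges would add a term of order $n^{3/2}\log n$ to the exponent.

The original proof passes to an exponential random graph model, derives mean-field equations for its codegrees, analyzes their stability and computes the free energy. Two other routes have been found since.

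The first goes through a large deviation principle on the space of graphons. Chatterjee and Varadhan \cite{CV} proved this principle with the regularity lemma, and Dupuis and Medvedev \cite{DM} gave a shorter proof by weak convergence. Both proofs use the compactness of graphon space, and neither gives an error term.

The second is the theory of nonlinear large deviations, begun by Chatterjee and Dembo \cite{CDe} and developed by Eldan \cite{El} and others. Augeri's bound \cite{Au}, combined with an estimate of the Rademacher width of the gradients, is strong enough to give the error in \eqref{eq:rate}. It rests on a transportation--entropy inequality and an integrability inequality for Bernoulli processes.

Our argument is closest to that of Dupuis and Medvedev. In \cite[Section~5.2]{DM} they expand a relative entropy by the chain rule and compare the graph, in the cut metric, with its matrix of successive conditional edge probabilities. Lemma~\ref{lem:expose} below is a version of these two steps for fixed $n$, and the idea is theirs. The relative entropy of the conditioned graph is also the starting point of Kozma and Samotij \cite{KS} for lower tails. Condition \eqref{eq:line}, used together with H\"older's inequality, comes from \cite[Theorem~4.3]{CV}. The telescoping step in our proof is the usual counting lemma, and the lower bound is the usual change of measure.

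What we add is a shortcut. Under \eqref{eq:line}, the entropy is bounded below by a linear function of $\sum_eQ_e^3$, where $Q_e$ are the conditional edge probabilities. So it suffices to estimate one expectation at fixed $n$. Graphons, compactness and the large deviation principle are then unnecessary, and the error term comes at no extra cost.

\subsection{Example: General subgraph counts}

Fix a simple graph $H$ with $k$ vertices and $m\ge2$ edges. Let $S_n$ and $a_n$ be the numbers of copies of $H$ in $G(n,p)$ and in the complete graph $K_n$, respectively.

\begin{theorem}\label{thm:gen}
Let $d$ be an integer with $2\le d\le m$ that is at least the maximum degree of $H$. Let $(p,r)\in\cR_d$ and $C>0$, or let $r=1$ and $C=0$. Then both $\pr(S_n\ge a_nr^m)$ and $\pr(|S_n-a_nr^m|\le Cn^{k-1/2})$ are of the form \eqref{eq:rate}.
\end{theorem}

With Lemma~\ref{lem:region}, the choice $d=m$ gives \cite[Theorem~14]{CD}. For triangles we may take $d=2$, which lowers the threshold to $p_0(2)=1/(1+e^2)\approx0.12$. The region $\cR_2$ was found by Lubetzky and Zhao \cite[Theorem~1.1]{LZ}, who also showed that the rate $I(r,p)$ is wrong for triangles outside it. The use of Finner's inequality in this problem is due to them.

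\section{Proofs}\label{sec:proofs}

We write $\pr_s$ for the law of $G(n,s)$ and put $N:=\binom n2$. Sums and products over $e$ run over the $N$ pairs of vertices.

\subsection{Proof of Theorem \ref{thm:tri}}

Let $A$ be a nonempty set of graphs on $\{1,\dots,n\}$, and let $X$ be the adjacency matrix of $G(n,p)$ conditioned to lie in $A$. Order the pairs in any fixed way and define
\[
Q_e:=\E(X_e\mid X_{e'},\ e'<e).
\]
We regard $Q$ as a random symmetric matrix with zero diagonal, and set
\[
M:=X-Q,\qquad W:=\max_{u,v\in[0,1]^n}u^{\top}Mv\ \ge0.
\]

\begin{lem}\label{lem:expose}
We have $-\log\pr_p(A)=\E\sum_eI(Q_e)$ and $\E W\le4n^{3/2}$.
\end{lem}

\begin{proof}
Computing the conditional probability of the observed graph in two ways gives
\[
\prod_eQ_e^{X_e}(1-Q_e)^{1-X_e}=\frac1{\pr_p(A)}\prod_ep^{X_e}(1-p)^{1-X_e}.
\]
Take logarithms and then expectations. Given the earlier entries, $X_e$ is Bernoulli$(Q_e)$, so we obtain the first claim.

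By bilinearity, the maximum defining $W$ is attained at one of the $4^n$ pairs $u,v\in\{0,1\}^n$. Fix such a pair. Then
\[
\frac{u^{\top}Mv}{2\sqrt n}=\sum_eZ_e,\qquad\text{where }Z_{ij}:=\frac{u_iv_j+u_jv_i}{2\sqrt n}\,M_{ij}.
\]
Each $Z_e$ has mean zero given the earlier entries, and $|Z_e|\le n^{-1/2}$. Since $\exp(z)\le1+z+z^2$ for $|z|\le1$, successive conditioning gives $\E\exp(\sum_eZ_e)\le(1+1/n)^N\le\exp(n/2)$. Summing over $u,v$ and using Jensen's inequality, we get
\[
\frac{\E W}{2\sqrt n}\le\log\E\exp\Bigl(\frac W{2\sqrt n}\Bigr)\le n\log4+\frac n2\le2n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
If $r=1$ and $C=0$, both events say that the graph is complete, which has probability $p^N=\exp(-NI(1))$. Now let $r<1$. Since $I(r)>0$, it is enough to show that both probabilities are $\exp(-NI(r)+O(n^{3/2}))$.

\emph{Upper bound.} Apply Lemma~\ref{lem:expose} to $A=\{T_n\ge\binom n3r^3-Cn^{5/2}\}$, which contains both events and the complete graph. We have
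\[
\tr X^3-\tr Q^3=\tr(XMX)+\tr(QMX)+\tr(QMQ)\le3nW,
\]
because each of the $3n$ diagonal entries involved has the form $u^{\top}Mv$ with $u,v\in[0,1]^n$. The inequality $abc\le(a^3+b^3+c^3)/3$ for $a,b,c\ge0$ gives
\[
\tr Q^3=\sum_{i,j,l}Q_{ij}Q_{jl}Q_{li}\le2n\sum_eQ_e^3.
\]
On the other hand, $X$ lies in $A$ and $\tr X^3$ is six times its number of triangles, so
\[
\tr X^3\ge2(n-2)Nr^3-6Cn^{5/2}.
\]
Combine the three displays, divide by $2n$ and take expectations. This yields
\[
\E\sum_eQ_e^3\ge Nr^3-n-3Cn^{3/2}-\tfrac32\E W\ge Nr^3-(7+3C)n^{3/2}.
\]
Hence, by \eqref{eq:line},
\begin{equation}\label{eq:finish}
-\log\pr_p(A)=\E\sum_eI(Q_e)\ge NI(r)+\lambda\Bigl(\E\sum_eQ_e^3-Nr^3\Bigr)\ge NI(r)-(7+3C)\lambda n^{3/2}.
\end{equation}

\emph{Lower bound.} Let $s:=r+n^{-2/3}$, with $n$ so large that $s\le(1+r)/2$. Let $L$ denote the number of edges, and define
\[
B:=\Bigl\{0\le T_n-\binom n3r^3\le Cn^{5/2},\ \ |L-Ns|\le n^{3/2}\Bigr\}.
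\]
Both events in the theorem contain $B$. Under $\pr_s$, the mean of $T_n$ exceeds $\binom n3r^3$ by $\Theta(n^{7/3})$. Its variance is $O(n^4)$, since triangles with no common edge appear independently. Also, $L$ has mean $Ns$ and variance at most $n^2$. By Chebyshev's inequality, $\pr_s(B)\to1$. Uniformly over graphs $G\in B$,
\[
\log\frac{\pr_s(G)}{\pr_p(G)}=NI(s)+(L-Ns)I'(s)=NI(r)+O(n^{3/2}).
\]
Summing over $G\in B$ gives $\pr_p(B)=\exp(-NI(r)+O(n^{3/2}))$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:region}}

Let $g(x):=I'(x)/x^{d-1}$ on $(0,1)$. This function is negative on $(0,p)$, positive on $(p,1)$, and tends to $\infty$ as $x\to1$. With $\lambda=g(r)/d$, the derivative of $I(x)-\lambda x^d$ is $x^{d-1}(g(x)-g(r))$. So \eqref{eq:line} holds whenever
\begin{equation}\label{eq:cross}
g\le g(r)\ \text{ on }(0,r)\qquad\text{and}\qquad g\ge g(r)\ \text{ on }(r,1).
\end{equation}
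In terms of $y=x/(1-x)$ and $h=\log(p/(1-p))$,
\[
x^dg'(x)=xI''(x)-(d-1)I'(x)=1+y-(d-1)(\log y-h).
\]
The right side is convex in $y$ and is smallest at $y=d-1$. Its minimum is nonnegative exactly when $h\ge\log(d-1)-d/(d-1)$, that is, when $p\ge p_0(d)$. In that case $g$ is increasing, and \eqref{eq:cross} holds for every $r$.

If $p<p_0(d)$, the right side is negative precisely for $x$ in some interval $(a,b)$. We have $p<a<b<1$, because the right side is positive for $x\le p$ and for $x$ near $1$. Thus $g$ increases on $(0,a]$, decreases on $[a,b]$ and increases on $[b,1)$. Define $p'\in(p,a)$ by $g(p')=g(b)$, and $p''\in(b,1)$ by $g(p'')=g(a)$. Then \eqref{eq:cross} holds for $r\in(p,p']\cup[p'',1)$.\qed

\begin{remark}
For $d=3$, the substitution $u=x^2$ turns the mean-field equation $u=\varphi(u)^2$ of \cite{CD} into $g(x)=\beta$. If $r$ is its only solution, then \eqref{eq:cross} holds. So $\cR_3$ contains every pair with $p<r<1$ covered by the proof of \cite[Theorem~7]{CD}.
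\end{remark}

\subsection{Proof of Theorem \ref{thm:gen}}

The case $r=1$ is as before. So is the lower bound: under $\pr_s$, the mean of $S_n$ exceeds $a_nr^m$ by $\Theta(n^{k-2/3})$, and its variance is $O(n^{2k-2})$.

For the upper bound, apply Lemma~\ref{lem:expose} to $A=\{S_n\ge a_nr^m-Cn^{k-1/2}\}$. For a symmetric matrix $U$ with entries in $[0,1]$, put
\[
\tau(U):=n^{-k}\sum_{i_1,\dots,i_k=1}^n\ \prod_{ab\in E(H)}U_{i_ai_b}.
\]
Keeping only the terms with distinct indices shows that $\tau(X)\ge r^m-O(n^{-1/2})$. Now replace $X$ by $Q$ on one edge $ab$ of $H$ at a time. When all indices other than $i_a$ and $i_b$ are fixed, the change in the sum has the form $u^{\top}Mv$ with $u,v\in[0,1]^n$. Hence $\tau(X)-\tau(Q)\le mW/n^2$, and so $\E(r^m-\tau(Q))_+=O(n^{-1/2})$.

Finner's inequality \cite{Fi} states that if $f_1,\dots,f_m$ are nonnegative functions of independent random variables, and each variable is an argument of at most $d$ of them, then $\E\prod_jf_j\le\prod_j(\E f_j^d)^{1/d}$. Taking the variables to be uniform indices $i_1,\dots,i_k$, we get
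\[
\tau(Q)\le V^{m/d},\qquad\text{where }V:=2n^{-2}\sum_eQ_e^d.
\]
If $V\le r^d$, then $\tau(Q)\le r^{m-d}V$, since $m\ge d$. In all cases, therefore,
\[
V\ge r^d-r^{d-m}(r^m-\tau(Q))_+ .
\]
Taking expectations gives $\E\sum_eQ_e^d\ge Nr^d-O(n^{3/2})$. We conclude from \eqref{eq:line} as in \eqref{eq:finish}.\qed

\subsection{Proof of Theorem \ref{thm:conc}}

Write $Y=f(X)$, $Y'=f(X')$ and $F=F(X,X')$. All expectations below are finite by the Cauchy--Schwarz inequality. For an integer $k\ge1$, the convexity of $x^{2k-2}$ gives
\[
|a^{2k-1}-b^{2k-1}|\le\tfrac12(2k-1)\,|a-b|\,(a^{2k-2}+b^{2k-2})\qquad(a,b\in\mathbb R).
\]
By antisymmetry and exchangeability it follows that
\begin{equation}\label{eq:moment}
\E Y^{2k}=\E(FY^{2k-1})=\tfrac12\E\bigl(F\,(Y^{2k-1}-Y'^{\,2k-1})\bigr)\le(2k-1)\,\E\bigl(\Delta(X)Y^{2k-2}\bigr).
\end{equation}

Fix $t>0$, and put $s:=t^2/\psi(t)$ and $Z:=\min(|Y|/t,1)$. We may assume that $s\ge1$, as the bound is trivial otherwise. The two monotonicity assumptions give $\Delta(X)\le\psi(t)\max(1,Y^2/t^2)$. After division by $t^{2k}$, \eqref{eq:moment} therefore yields $\E\,\Phi(|Y|/t)\le0$, where
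\[
\Phi(y):=y^{2k}-\frac{2k-1}s\,y^{2k-2}\max(1,y^2).
\]
Suppose that $2k-1\le s$. On $[1,\infty)$ the function $\Phi$ is a nonnegative multiple of $y^{2k}$, so $\Phi(Z)\le\Phi(|Y|/t)$. Hence $\E\,\Phi(Z)\le0$, which says that
\begin{equation}\label{eq:rec}
\E Z^{2k}\le\frac{2k-1}s\,\E Z^{2k-2}.
\end{equation}
Choose $k$ with $2k-1\le s<2k+1$ and iterate \eqref{eq:rec}. This gives
\[
\pr(|Y|\ge t)\le\E Z^{2k}\le e^{-\ell(s)},\qquad\text{where }\ell(s):=\sum_{j\ge1}\Bigl(\log\frac s{2j-1}\Bigr)_+ .
\]
It remains to check that $\ell(s)\ge(s-1)/2$. We have $\ell(1)=0$. On each interval $[2j-1,2j+1]$, the function $\ell$ is concave and increases by
\[
j\int_{2j-1}^{2j+1}\frac{dx}x\ge1,
\]
by the convexity of $1/x$. So the inequality holds at the odd integers, and by concavity it holds between them.\qed

\begin{remark}
As in the proof in \cite{CD}, we have taken $\psi$ to be nondecreasing on all of $[0,\infty)$. If this is assumed only on $(0,\infty)$, the theorem holds with $3\sqrt e$ in place of $\sqrt e$. That bound is trivial for $s<3$. For $s\ge3$, the value $\psi(0)$ affects \eqref{eq:rec} only when $k=1$, and the case $k=2$ together with $(\E Z^2)^2\le\E Z^4$ gives $\E Z^2\le3/s$.
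\end{remark}

\end{document}
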